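\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bd}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title[Modified Gauss curvature flow in hyperbolic space]{The evolution of non-compact convex sets in hyperbolic space by the modified Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

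We study complete convex hypersurfaces $\Sigma_t$ of the hyperbolic space $\Hn$, $n\ge2$, which move by a power of their Gauss curvature while their boundary at infinity stays fixed.

Given $\alpha>0$ and $\sigma>0$, the \emph{modified Gauss curvature flow} is the equation
\begin{equation}\label{flow}
\bd_t X=(\sigma^\alpha-K^\alpha)\,\nu , \tag{$*$}
\end{equation}
where $K$ is the product of the principal curvatures and $\nu$ is the exterior unit normal. Its stationary solutions are the hypersurfaces with $K=\sigma$.

In the Klein model, convex subsets of $\Hn$ are convex subsets of the Euclidean unit ball. Convergence of such sets will mean Hausdorff convergence of their Euclidean closures. The \emph{ideal boundary} of a closed convex set $C$ is $\bd_\infty C=\overline C\cap S^n$. Throughout, $\Lambda\neq S^n$ is a closed subset of $S^n$ with at least two points, and $\cH\subset\Hn$ is its convex hull.

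\begin{definition}
A continuous family of closed convex sets $C_t$ is a \emph{smooth solution spanning $\Lambda$} if $\bd_\infty C_t=\Lambda$ for all $t$, and the boundaries $\Sigma_t=\bd C_t$ are smooth hypersurfaces with positive principal curvatures which move by \eqref{flow}. It \emph{starts from} $C_0$ if $\bd_\infty C_0=\Lambda$ and $C_t\to C_0$ as $t\downarrow0$.
\end{definition}

Closed hypersurfaces moving by powers of $K$ have been much studied since the work of Tso \cite{Tso} and Chow \cite{Chow}; see \cite{AC,WYZ} for hyperbolic space. In the non-compact case the model result is the theorem of Ecker and Huisken \cite{EH}: every locally Lipschitz entire graph in $\R^{n+1}$ moves by mean curvature for all time, whatever its behavior at infinity. Choi, Daskalopoulos, Kim and Lee \cite{CDKL} proved the counterpart for powers of the Gauss curvature and locally uniformly convex graphs, and Pan and Wei \cite{PW} treated anisotropic speeds. Some strict convexity is needed in these results, since flat sides can persist \cite{Ham}.

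In hyperbolic space the natural problem is to deform a given hypersurface into a solution of the asymptotic Plateau problem. For $K=\sigma\in(0,1)$ the stationary problem was studied by Labourie \cite{L91,L00}, Rosenberg and Spruck \cite{RS}, and Guan, Spruck and Szapiel \cite{GSS}. In $\mathbb H^3$ it requires no regularity of the ideal boundary. Lin and Xiao \cite{LX} introduced the modified mean curvature flow, for which Allmann, Lin and Zhu \cite{ALZ} proved a theorem of Ecker--Huisken type for radial graphs. Xiao \cite{Xiao} obtained existence and convergence for a class of fully nonlinear flows of convex hypersurfaces, which includes the speed $\sigma^{1/n}-K^{1/n}$. Her work assumes a regular ideal boundary and global conditions on the initial hypersurface.

These results leave open whether the Gauss curvature flow solves the asymptotic Plateau problem with no assumption at infinity. We show that in $\mathbb H^3$ it does, and that neither smoothness nor strict convexity of the initial surface is needed.

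\begin{theorem}\label{thm:3}
Let $n=2$, $\alpha>0$ and $0<\sigma<1$. Let $C_0\ne\mathbb H^3$ be a closed convex set whose ideal boundary $\Lambda$ has at least three points. Assume that $C_0$ has interior points or that $C_0=\cH$. Then
\begin{enumerate}
\item[(i)] there is a smooth solution spanning $\Lambda$ which starts from $C_0$ and is defined for $0<t<\infty$;
\item[(ii)] every smooth solution spanning $\Lambda$ on $(0,\infty)$ converges in $C^\infty_{\rm loc}$, as $t\to\infty$, to the unique stationary solution spanning $\Lambda$.
\end{enumerate}
\end{theorem}

In higher dimensions the hypersurface can remain attached to low-dimensional faces of $\cH$. The next theorem shows that this is the only obstruction.

\begin{theorem}\label{thm:n}
Let $n\ge2$, $\alpha>0$ and $\sigma>0$. Let $C_0\neq\Hn$ be a closed convex set with ideal boundary $\Lambda$, where $\dim\cH>n/2$. Assume that $C_0$ has interior points or that $C_0=\cH$. Then there is a continuous family $C_t$, $0\le t<\infty$, of closed convex sets with ideal boundary $\Lambda$ such that, for $t>0$,
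\begin{enumerate}
\item[(i)] $\bd C_t\setminus\cH$ is smooth, has positive principal curvatures and moves by \eqref{flow};
\item[(ii)] $\bd C_t\cap\cH$ lies in the union of the faces of $\cH$ of dimension less than $n/2$.
\end{enumerate}
Suppose in addition that $n=2$, or that
\begin{equation}\label{reg}
\text{each point of $\Lambda$ lies on a $C^1$ submanifold $\Gamma\subset\Lambda$ with $\dim\Gamma>\tfrac n2-1$.}\tag{R}
\end{equation}
Then
\begin{enumerate}
\item[(iii)] $C_t$ is a smooth solution spanning $\Lambda$ on $(0,\infty)$;
\item[(iv)] $C_t\subset C_t'$ for every smooth solution $C'_t$ spanning $\Lambda$ which starts from a set containing $C_0$;
\item[(v)] if $\sigma<1$ and $C_0=\cH$, then $C_t$ increases and converges in $C^\infty_{\rm loc}$ to a stationary solution spanning $\Lambda$.
\end{enumerate}
\end{theorem}

Condition \eqref{reg} holds when $\Lambda$ is the closure of a $C^1$ domain. The threshold $n/2$ is sharp, and for $n\geq 3$ one cannot replace $C^1$ by Lipschitz.

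\begin{theorem}\label{thm:sharp}
Let $\alpha>0$.
\begin{enumerate}
\item[(i)] If $0<\sigma<1$, $\dim\cH\le n/2$ and $C_0$ lies within distance $r$ of $\cH$, then no smooth solution spanning $\Lambda$ and starting from $C_0$ exists beyond the time $r/(1-\sigma^\alpha)$.
\item[(ii)] Let $\sigma>0$ and $1\le k<n/2$. In Klein coordinates $(x,w,s)\in\R^k\times\R^{n-k}\times\R$, let $C_0=\{s\ge|w|\}$. Then no smooth solution spanning $\bd_\infty C_0$ starts from $C_0$, even for a short time.
\end{enumerate}
\end{theorem}

\begin{remark}[Hyperbolic $3$-manifolds]
Property (iv) determines the solution, which is therefore invariant under all isometries preserving $C_0$. Hence Theorem \ref{thm:3} descends to complete hyperbolic $3$-manifolds with non-elementary fundamental group, without any finiteness assumption. In particular the flow can be started from the boundary of the convex core.
\end{remark}

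\begin{remark}[Scope]
The existence and uniqueness of the limit surface in Theorem \ref{thm:3} belong to the elliptic theory quoted above, although our proof does not use that theory. We do not prove that the smallest solution in (iv) is the only one. For $n\ge3$ we prove convergence only in the case (v).
\end{remark}

\noindent\emph{Discussion of the proof.}
The main a priori estimate is a lower bound for the principal curvatures on a compact cap cut off by a hyperplane. Such caps cover exactly the part of $\Sigma_t$ outside $\cH$. We handle the third order terms by the Pogorelov type computation of \cite{CDKL}. The forcing term and the ambient curvature together produce a new reaction term, which makes the bound independent of the initial curvature. The speed is then estimated by a local form of Tso's argument \cite{Tso}.

Two further difficulties remain. The first is to keep a possibly very thin ideal boundary in place. For this we approximate by closed hypersurfaces and weaken the curvature term near a distant part of $\cH$, which anchors them there. The second is to detach the solution from $\cH$, where the estimates give no information. The borderline case is a face of dimension $n/2$, such as a bending line in $\mathbb H^3$. Tubes around such a face have $K=1$, so they move inwards when $\sigma<1$. We use instead a barrier whose cross section is a long drop, with its tip held inside $\cH$.

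The paper is organized as follows. Section \ref{sec:pre} contains the evolution equations and some comparison lemmas. Sections \ref{sec:low} and \ref{sec:speed} contain the local estimates, and Section \ref{sec:bar} the barrier. We construct the solution in Section \ref{sec:ex}. In Section \ref{sec:conv} we prove convergence and Theorem \ref{thm:sharp}.

\subsection{Notation}
\begin{enumerate}
\item We view $\Hn$ as $\{X\in\R^{n+1,1}:\langle X,X\rangle=-1,\ X_0>0\}$, with Klein coordinates $x_i=X_i/X_0$. We write $D$ for the ambient connection and $f_\nu=D_\nu f$. Closed hyperbolic balls and neighborhoods are denoted by $B_r(x)$ and $N_r(A)$.

\item On $\Sigma_t$, $g_{ij}$ is the metric, $h_{ij}$ the second fundamental form, $b^{ij}$ its inverse, $H$ the mean curvature and $\lambda_{\min}$ the least principal curvature.

\item If $K_E$ and $\nu_E$ are the Euclidean Gauss curvature and normal of a convex hypersurface in the Klein model, then
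\begin{equation}\label{klein}
K=K_E\Big(\frac{1-|x|^2}{1-(x\cdot\nu_E)^2}\Big)^{\frac{n+2}2}\le K_E .
\end{equation}

\item A \emph{linear function} is one of the form $\psi=\langle X,a\rangle$. Then $\psi/X_0$ is affine in $x$. We call $\psi$ a \emph{cutting function} if $\langle a,a\rangle=1$ and $\psi/X_0<0$ on $\Lambda$. In that case $\sinh^{-1}\psi$ is the signed distance to a hyperplane, and $C\cap\{\psi\ge0\}$ is compact whenever $\bd_\infty C=\Lambda$.

\item We set $c=\sigma^\alpha$ and $\zeta=\log X_0$. Thus $\zeta\geq0$ is proper, $|D\zeta|\le1$ and $0\le D^2\zeta\le1$. If $\sigma<1$, we define $r_*$ by $\tanh^nr_*=\sigma$.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

For the approximation we need the more general flow
\begin{equation}\label{gflow}
\bd_tX=V\nu,\qquad V=c-S,\qquad S=e^{\gamma(X)}K^\alpha,
\end{equation}
where $\gamma\le0$ is a smooth function on $\Hn$. A \emph{solution} of \eqref{gflow} is a continuous family of closed convex sets $C_t$ whose boundaries $\Sigma_t$ are smooth, have positive principal curvatures and move by \eqref{gflow}. We put
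\[
\cL=\alpha Sb^{ij}\nabla_i\nabla_j,\qquad \|\nabla f\|^2=\alpha Sb^{ij}\nabla_if\nabla_jf .
\]

\begin{proposition}
Along a solution of \eqref{gflow}, for every linear function $\psi$,
\begin{align}
(\bd_t-\cL)\psi&=(V+n\alpha S)\psi_\nu-\alpha S\psi\tr b,\label{ev1}\\
(\bd_t-\cL)\psi_\nu&=\alpha SH\psi_\nu+(V-n\alpha S)\psi+S\langle\nabla\gamma,\nabla\psi\rangle,\label{ev2}\\
(\bd_t-\cL)S&=\alpha SV(\tr b-H)+SV\gamma_\nu,\label{ev3}
\end{align}
and
\begin{equation}\label{ev4}
\begin{split}
(\bd_t-\cL)h^i_j={}&S\big(\nabla^i\log S\,\nabla_j\log S-\alpha b^{kp}b^{lq}\nabla^ih_{kl}\nabla_jh_{pq}+\nabla^i\nabla_j\gamma\big)\\
&+\alpha S\big((H+\tr b)h^i_j-n(h^2)^i_j-n\delta^i_j\big)+V\big(\delta^i_j-(h^2)^i_j\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We use the standard formulas $\nabla_i\nabla_jX=g_{ij}X-h_{ij}\nu$, $\nabla_i\nu=h_i^k\nabla_kX$ and
\[
\bd_t\nu=\nabla S+VX,\qquad \bd_th^i_j=\nabla^i\nabla_jS+V\big(\delta^i_j-(h^2)^i_j\big).
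\]
The first one gives \eqref{ev1}. By the Codazzi equations,
\[
\cL\psi_\nu=\alpha S\langle\nabla\log K,\nabla\psi\rangle+n\alpha S\psi-\alpha SH\psi_\nu .
\]
Since $\alpha S\nabla\log K=\nabla S-S\nabla\gamma$, this gives \eqref{ev2}. Equation \eqref{ev3} follows from $\bd_t\log S=V\gamma_\nu+\alpha b^j_i\bd_th^i_j$. For \eqref{ev4}, differentiate $\log S=\gamma+\alpha\log K$ twice and use Simons' identity in the form
\[
b^{kl}\nabla_i\nabla_jh_{kl}=b^{kl}\nabla_k\nabla_lh_{ij}+(H+\tr b)h_{ij}-n(h^2)_{ij}-ng_{ij}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:move}
Let $C_t$ be a solution of \eqref{gflow}.
\begin{enumerate}
\item[(a)] The function $\dist(x,C_t)+ct$ is nondecreasing in $t$. In particular $C_t\subset N_{c(t-s)}(C_s)$ for $t\ge s$.
\item[(b)] If $B_r(x)\subset C_s$, then $x\in C_t$ for $s\le t\le s+\tau$, where $\tau=\tau(r,n,\alpha)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
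Where $\dist(x,C_t)$ is positive, its time derivative is the value of $-V>-c$ at the nearest point. This proves (a). For (b), let a ball centered at $x$ shrink from radius $3r/4$ to radius $r/4$ with speed $\coth^{n\alpha}(r/4)$. At a first contact with $\Sigma_t$ we would have $K\le\coth^n(r/4)$, so $\Sigma_t$ would move inwards more slowly than the ball. Hence there is no contact.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $C_t$ be a smooth solution spanning $\Lambda$ and starting from $C_0$.
\begin{enumerate}
\item[(a)] A point $x$ lies in $N_r(\cH)$ if and only if $\psi(x)\le\sinh r$ for all cutting functions $\psi$.
\item[(b)] If $C_0\subset N_r(\cH)$, then $C_t\subset N_{r+ct}(\cH)$.
\item[(c)] If $\sigma<1$ and $C_t$ exists for all $t>0$, then for every cutting function $\psi$ the set $\bigcup_{t}C_t\cap\{\psi\ge0\}$ is bounded, and $\limsup_{t\to\infty}\sup_{C_t}\psi\le\sinh r_*$.
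\end{enumerate}
\end{lemma}

\begin{proof}
Cutting functions are negative on $\cH$, which gives one implication in (a). Conversely, let $x\notin\cH$. The supporting hyperplane of $\cH$ at the point nearest to $x$ defines a unit linear function $\psi_0$ with $\psi_0\le0$ on $\cH$ and $\psi_0(x)=\sinh\dist(x,\cH)$. The normalizations of $\psi_0-\e X_0$ are cutting functions which converge to $\psi_0$.

Now fix a cutting function $\psi$, and define $d(t)\geq0$ by $\sinh d(t)=\max_{C_t}\psi_+$. The caps $C_t\cap\{\psi\ge0\}$ are uniformly bounded on compact time intervals, so $d$ is continuous. If $d>0$, then at a maximum point $\psi_\nu=\cosh d$ and $\nabla^2\psi=\psi g-\psi_\nu h\le0$. Hence $K\ge\tanh^nd$ there, and
\[
d'\le c-\tanh^{n\alpha}d\qquad\text{a.e. on }\{d>0\}.
\]
This proves (b). If $\sigma<1$, it also shows that $d$ is bounded and that $\limsup d\le r_*$. Finally, for small $\e>0$ the function $\psi+\e X_0$ is a positive multiple of a cutting function. It is therefore bounded above on $\bigcup_tC_t$, which bounds $X_0$ on the caps.
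\end{proof}

The next lemma is used when a supremum is approached only at infinity.

\begin{lemma}\label{lem:touch}
Let $C$ be a convex set with smooth boundary, and let $u$ be smooth near $x\in C$, with $|Du|\ge1/A$ and $|D^2u|\le A$ at $x$. Assume that the level set of $u$ through $x$, oriented by $Du$, has nonnegative principal curvatures at $x$, with product $K_u$. If $\e\le1/(2A)$ and $u-\e\zeta$ has a local maximum on $C$ at $x$, then $x\in\bd C$, the vector $D(u-\e\zeta)$ is a positive multiple of $\nu$, and
\[
K(x)\ge K_u-C(A,n)\,\e .
\]
\end{lemma}

\begin{proof}
Let $f=u-\e\zeta$. Since $Df\neq0$, the first two claims hold, and $h\ge |Df|^{-1}D^2f$ on $T_x\bd C$. The eigenvalues of the right hand side differ from the principal curvatures of the level set by at most $C(A,n)\e$. As $h\ge0$, the inequality follows.
\end{proof}

\section{Lower bounds on the curvature}\label{sec:low}

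In this section we show that compact caps become uniformly convex at once. The test function, apart from the factor $t$, and the treatment of the gradient terms are adapted from \cite{CDKL}.

\begin{theorem}[Local lower bound]\label{thm:low}
Let $C_t$, $0\le t\le T$, be a solution of \eqref{gflow}, and let $\psi$ be a linear function. Assume that $\bigcup_t\Sigma_t\cap\{\psi\ge0\}$ is bounded, and that on this set
\[
\psi\le A,\qquad |D\psi|\le A,\qquad |D\gamma|+|D^2\gamma|\le B .
\]
Then there is $N=N(n,\alpha,B)$ such that
\[
t\,\psi_+^N\,\lambda_{\min}^{-1}\le A^N\big(c^{-1}+T+N(n\alpha+1)T\big).
\]
\end{theorem}

\begin{proof}
Choose $N$ with
\[
N\ge(n+1)(1+\alpha^{-1}),\qquad N\alpha\ge B^2+B+n\alpha+2 .
\]
Unless it vanishes identically, $t\psi_+^N\lambda_{\min}^{-1}$ has a positive maximum at some $(p_0,t_0)$. Write $\lambda=\lambda_{\min}(p_0,t_0)$. It suffices to prove that at this point
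\begin{equation}\label{goal}
\frac1\lambda\le1+\frac1{ct}+\frac{N(n\alpha+1)A}\psi .
\end{equation}
We may thus assume that $\lambda\le1$.

Take an orthonormal basis at $(p_0,t_0)$ in which $h$ is diagonal, with eigenvalues $\lambda=\lambda_1\le\dots\le\lambda_n$. Extend the first dual vector to a time independent $1$-form $\omega$ by parallel transport along the radial geodesics of $\Sigma_{t_0}$. The smooth function $\beta=b^{ij}\omega_i\omega_j/g^{ij}\omega_i\omega_j$ satisfies $\beta\le\lambda_{\min}^{-1}$, with equality at $(p_0,t_0)$. Hence $w=t\psi^N\beta$ also has a maximum there. At this point $\nabla\beta=\nabla b^1_1$ and $(\bd_t-\cL)\beta=(\bd_t-\cL)b^1_1$. We compute at $(p_0,t_0)$ from now on.

Set $T_{kl}=(\nabla_1h_{kl})^2/(\lambda_k\lambda_l)$. Differentiating $b=h^{-1}$ and using the Codazzi equations, we get
\[
(\bd_t-\cL)b^1_1=-\lambda^{-2}\Big((\bd_t-\cL)h^1_1+2\alpha S\sum_{k,l}T_{kl}\Big),\qquad
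\|\nabla\log\beta\|^2=\frac{\alpha S}\lambda\sum_lT_{1l}.
\]
We insert \eqref{ev4}, and use $H\ge n\lambda$ and $\nabla_1\nabla_1\gamma=D_1D_1\gamma-\lambda\gamma_\nu\ge-B$. This gives
\begin{equation}\label{beta}
\begin{split}
(\bd_t-\cL)\log\beta\le{}&-\frac S\lambda\Big((\nabla_1\log S)^2+\alpha\sum_{k,l}T_{kl}-\alpha\sum_lT_{1l}\Big)\\
&+(B+n\alpha+1)\frac S\lambda-\frac c\lambda+c .
\end{split}
\end{equation}
Since $N\nabla\log\psi=-\nabla\log\beta$ and $\tr b\geq1/\lambda$, equation \eqref{ev1} gives
\begin{equation}\label{psi}
N(\bd_t-\cL)\log\psi\le N(n\alpha+1)(c+S)\frac A\psi-\frac{N\alpha S}\lambda+\frac{\alpha S}{N\lambda}\sum_lT_{1l}.
\end{equation}
The gradient terms in the sum of \eqref{beta} and \eqref{psi} equal $-SG/\lambda$, where
\[
G=(\nabla_1\log S)^2+\alpha\sum_{k,l}T_{kl}-\alpha\Big(1+\frac1N\Big)\sum_lT_{1l}.
\]
Let $J_k=\nabla_1h_{kk}/\lambda_k$, so that $T_{kk}=J_k^2$. Each $T_{1l}$ with $l>1$ occurs twice in the double sum. Therefore
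\[
G\ge(\nabla_1\log S)^2+\alpha\sum_{k>1}J_k^2-\frac\alpha NJ_1^2 .
\]
From $\nabla_1\log S=\nabla_1\gamma+\alpha\sum_kJ_k$ and the Cauchy--Schwarz inequality,
\[
J_1^2\le(n+1)\Big(\alpha^{-2}(\nabla_1\log S)^2+\alpha^{-2}B^2+\sum_{k>1}J_k^2\Big).
\]
The first condition on $N$ now yields $G\ge-B^2$. By the second condition,
\[
0\le(\bd_t-\cL)\log w\le\frac1t+c-\frac{c+S}\lambda+N(n\alpha+1)(c+S)\frac A\psi .
\]
Dividing by $c+S\ge c$ gives \eqref{goal}.
\end{proof}

\section{Speed estimates and regularity}\label{sec:speed}

We next bound the Gauss curvature wherever the principal curvatures are bounded from below.

\begin{theorem}[Local speed bound]\label{thm:speed}
Let $C_t$, $0\le t\le T$, be a solution of \eqref{gflow} with $B_r(o)\subset C_t$ for all $t$. Let $\eta\in C_c^\infty(\Hn)$ with $0\le\eta\le1$, and assume that $\lambda_{\min}\ge1/A$ on $\Sigma_t\cap\operatorname{supp}\eta$. Then
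\[
(t\eta^2)^nK\le C,
\]
where $C$ depends only on $n,\alpha,c,o,r,A,T,\eta$ and the $C^1$ norm of $\gamma$ on $\operatorname{supp}\eta$.
\end{theorem}

\begin{proof}
Let $\phi=-\langle X,o\rangle$. Then $\phi_\nu$ is the hyperbolic sine of the distance from $o$ to the tangent hyperplane. Hence $\chi=\phi_\nu-\frac12\sinh r$ satisfies $\frac12\sinh r\le\chi\le C$ on $\operatorname{supp}\eta$. Consider a positive maximum of
\[
w=(t\eta^2)^{n\alpha}S/\chi .
\]
If $S\le c$ at this point, then $w\le C$. Otherwise $-S\le V<0$. By \eqref{ev3}, \eqref{ev2} and $b\le A$, there is $c_1>0$ such that
\begin{align*}
(\bd_t-\cL)\log S&\le\|\nabla\log S\|^2+\alpha SH+CS,\\
(\bd_t-\cL)\log\chi&\ge\|\nabla\log\chi\|^2+(\alpha+c_1)SH-CS,\\
(\bd_t-\cL)\log\eta&\le CS\eta^{-2}.
\end{align*}
At the maximum $\nabla\log S=\nabla\log\chi-2n\alpha\nabla\log\eta$. Moreover $b^{ij}\nabla_i\chi\nabla_j\eta=\langle\nabla\phi,\nabla\eta\rangle$ is bounded. Hence $\|\nabla\log S\|^2-\|\nabla\log\chi\|^2\le CS\eta^{-2}$, and
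\[
0\le(\bd_t-\cL)\log w\le\frac{n\alpha}t-c_1SH+CS\eta^{-2}.
\]
Since $S>c$, it follows that $t\eta^2H\le C$. As $S\le K^\alpha\le H^{n\alpha}$, we again obtain $w\le C$.
\end{proof}

The equation need not be concave. We obtain higher regularity by applying elliptic estimates on each time slice, as in \cite{TW,CDKL}.

\begin{proposition}\label{prop:high}
Let $C_t$, $0\le t\le T$, be a solution of \eqref{gflow} with $B_r(o)\subset C_t$. Assume that the principal curvatures of $\Sigma_t$ lie in $[1/A,A]$ inside a bounded open set $U$. Then, on each compact subset of $U\times(0,T]$, all derivatives of $\Sigma_t$ as a radial graph about $o$ are bounded in terms of these data and $\gamma|_U$.
\end{proposition}

\begin{proof}
Center the Klein model at $o$. Let $v(z,t)$ be the gauge function of $C_t$, restricted to an affine hyperplane not through the origin. In the region considered,
\[
v_t=a_1(z,v,Dv)(\det D^2v)^\alpha-a_2(z,v,Dv),
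\]
with smooth positive $a_1,a_2$. By assumption $v,Dv,v_t$ are bounded and $C^{-1}\le D^2v\le C$. Thus $v_t$ solves a uniformly parabolic linear equation with bounded coefficients, and it is H\"older continuous by the Krylov--Safonov estimate \cite{KS}. Consequently $\det D^2v$ is H\"older continuous in $z$.

A uniformly convex $C^{1,1}$ function with H\"older continuous Hessian determinant satisfies an interior $C^{2,\theta}$ estimate \cite{Caf90}. This bounds $v(\cdot,t)$ in $C^{2,\theta}$. Interpolating with the bound for $v_t$, we see that $D^2v$ is H\"older continuous in $t$ as well. We can now differentiate the equation and apply the Schauder estimates.
\end{proof}

\section{A barrier along the convex hull}\label{sec:bar}

Our barriers have the following form. Let $k+m=n$, and let $E\subset\R^{m+1}$ be a convex set containing $0$. At a smooth point $y\in\bd E$, let $\omega$ be the exterior normal, $p=y\cdot\omega$, and $K_{\bd E}$ the Gauss curvature. For a positive concave function $\varrho$ of $x\in\R^k$, the hypersurface $\{(x,\varrho(x)y):y\in\bd E\}$ has Euclidean Gauss curvature
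\begin{equation}\label{KE}
K_E=\frac{p^k\,K_{\bd E}\,\det(-D^2\varrho)}{\varrho^m\,(1+p^2|D\varrho|^2)^{\frac{n+2}2}} .
\end{equation}
Indeed, $(-pD\varrho,\omega)$ is a normal vector. The second fundamental form with respect to it is block diagonal, with blocks $-pD^2\varrho$ and $\varrho h_{\bd E}$. The area element is $\varrho^m(1+p^2|D\varrho|^2)^{1/2}$.

In the rest of this section $k=\lceil n/2\rceil$ and $m=n-k$. Fix a unit vector $e\in\R^{m+1}$ and let
\[
Z=\begin{cases}\{(x,0):|x|\le1\}&\text{if $n$ is odd},\\ \{(x,se):0\le s\le1-|x|\}&\text{if $n$ is even}.\end{cases}
\]
In both cases $\dim Z$ is the least integer greater than $n/2$.

\begin{theorem}[Detachment]\label{thm:bar}
Let $\Phi$ be an invertible affine map of $\R^{n+1}$ such that $|\Phi(z)|\le\frac12$ for $|z|\le2$ and $\Phi^{-1}$ is $A$-Lipschitz. Let $C_t$, $0\le t\le T$, be a solution of \eqref{gflow}, and assume that in the Klein model $\Phi(Z)\subset\inte C_t$ for all $t$. Then $C_t$ contains the Euclidean ball with center $\Phi(0)$ and radius $\delta t/(1+t)$, where $\delta=\delta(n,\alpha,\sigma,A)>0$.
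\end{theorem}

\begin{proof}
\emph{Step 1: The cross section.} If $n$ is odd, let $E$ be the unit ball.

If $n$ is even, let $\theta$ be the angle between $\omega\in S^m$ and $-e$. Consider the hypersurface of revolution with support function $p=\cosh M\theta$, where $M$ is large. Its principal radii are $(1+M^2)p$ and, with multiplicity $m-1$, the function $p+p'\cot\theta$. The latter is at least $p$ for $\theta\le\pi/2$. Choose $\theta_1\in(\pi/2,\pi)$ so that it is at least $p/2$ for $\theta\le\theta_1$. The distance to the axis is $(p+p'\cot\theta)\sin\theta$, so the part $\theta\le\theta_1$ is an embedded convex cap. On this cap
\begin{equation}\label{drop}
p^mK_{\bd E}\le2^{m-1}(1+M^2)^{-1}.
\end{equation}
Close the cap by the cone tangent to it along its boundary. The vertex is $\ell e$, with $\ell=p(\theta_1)/|\cos\theta_1|$. Let $E$ be the enclosed convex body. It contains $0$ in its interior, and $\bd E$ is $C^1$ away from the vertex.

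\smallskip
\emph{Step 2: The barrier.} For $|x|\le1$ define
\[
\rho(x)=\int_{|x|}^1\int_0^r(1-s^2)^m\,ds\,dr .
\]
This is a concave polynomial on the unit ball, with $\rho(0)(1-|x|)\le\rho\le1-|x|$ and
\[
\det(-D^2\rho)\le(1-|x|^2)^m\le C(n)\rho^m .
\]
Let $W_\e=\{(x,\e\rho(x)y):|x|\le1,\ y\in E\}$, a convex set. Call a boundary point \emph{regular} if $|x|<1$ and $y$ lies on the sphere $\bd E$ ($n$ odd) or on the closed cap ($n$ even). By \eqref{KE} and \eqref{drop}, at regular points
\[
K_E\le C(n)\,\e\quad(n\text{ odd}),\qquad K_E\le C(n)M^{-2}\quad(n\text{ even}).
\]
For small $\e$, all other extreme points of $W_\e$ lie in $Z$: they satisfy $|x|=1$, or have the form $(x,\e\ell\rho(x)e)$.

The map $\Phi$ changes $K_E$ by a factor at most $C(n,A)$. By \eqref{klein}, we can therefore fix $M$ and then $\e_0$ so that $K\le\sigma/2$ at the regular points of $\Phi(W_\e)$ for $0<\e\le\e_0$.

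\smallskip
\emph{Step 3: Comparison.} Let $\e(t)=\e_0t/(1+t)$. At $t=0$ the set $\Phi(W_{\e(t)})$ lies in $\Phi(Z)\subset\inte C_0$. Suppose that it touches $\Sigma_t$ for a first time $t_0>0$. Since $\Sigma_{t_0}$ contains no segment, the point of contact is an extreme point of the barrier. It is not in $\Phi(Z)$, so it is regular.

At this point the two hypersurfaces are tangent, and the second fundamental form of $\Sigma_{t_0}$ is at most that of the regular part. If $y$ is on the edge of the cap, this inequality holds on a half-space of tangent vectors, and hence on all of them. Thus $K\le\sigma/2$ for $\Sigma_{t_0}$, and $V\ge(1-2^{-\alpha})c$.

On the other hand, the corresponding point $\Phi(x,\e(t)\rho(x)y)$ lies in $C_t$ for $t<t_0$. So $V$ is at most its speed, which is at most $C(n,M)\e_0$. For small $\e_0$ this is a contradiction. Hence $\Phi(W_{\e(t)})\subset C_t$ for all $t$, and the theorem follows because $0\in\inte E$.
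\end{proof}

\section{Long time existence}\label{sec:ex}

We first combine the estimates into a compactness statement, which will also be used as $t\to\infty$.

\begin{proposition}\label{prop:comp}
Assume that $\dim\cH>n/2$, and let $J$ be an open interval. Let $C^j_t$ be solutions of \eqref{gflow} with $\gamma=\gamma_j$. Suppose that for each compact interval $J'\subset J$ they are defined on $J'$ for large $j$, and that
\begin{enumerate}
\item[(a)] on each compact set, $\gamma_j=0$ for large $j$;
\item[(b)] each compact subset of $\cH$ lies in $\inte C_t^j$ for all $t\in J'$ and large $j$;
\item[(c)] for each cutting function $\psi$, the sets $C^j_t\cap\{\psi\ge0\}$ are bounded uniformly in $j$ and $t\in J'$.
\end{enumerate}
Then a subsequence converges, for every $t\in J$, to a continuous family $C_t$ with ideal boundary $\Lambda$ which satisfies \emph{(i)} and \emph{(ii)} of Theorem \ref{thm:n}. The convergence is locally smooth outside $\cH$. If $n=2$ or \eqref{reg} holds, then $\cH\subset\inte C_t$, so that $C_t$ is a smooth solution spanning $\Lambda$.
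\end{proposition}

\begin{proof}
\emph{Step 1: The limit.} The functions $\dist(x,C^j_t)+ct$ are locally bounded, $1$-Lipschitz in $x$ and nondecreasing in $t$. By Helly's selection theorem, $C^j_t\to C_t$ for all $t\in J$ along a subsequence. By (b) we have $\cH\subset C_t$. Every point of $S^n\setminus\Lambda$ is separated from $\Lambda$ by a cutting function, so (c) gives $\bd_\infty C_t=\Lambda$.

\smallskip
\emph{Step 2: Detachment from the hull.} Let $x\in\cH$ lie in no face of dimension less than $n/2$, and center the Klein model at $x$. Then $\cH$ contains a disc of dimension $\lceil n/2\rceil$ centered at $0$. If $n$ is even, it also contains a point outside the span of this disc. Hence $\Phi(Z)\subset\cH$ for some linear map $\Phi$ as in Theorem \ref{thm:bar}. We apply that theorem to $C^j_t$ from an earlier time in $J$. It gives a ball about $x$ which lies in $C^j_t$ for all $t\in J'$ and large $j$. This proves (ii). It applies in particular to a point $o$ in the relative interior of $\cH$. If $n=2$, it applies to all of $\cH$, since the faces of dimension $0$ are ideal points.

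Assume now \eqref{reg}, and fix $t\in J$ and $x\in\cH$. Let $\xi\in\Lambda$ lie on a $C^1$ submanifold $\Gamma\subset\Lambda$ of dimension $d>n/2-1$. Let $x_s$, $s\to\infty$, run along the ray from $x$ to $\xi$. Take the half-space model in which $\xi=0$ and this ray is vertical. The dilations which move $x_s$ back to $x$ blow $\Gamma$ up to its tangent plane. Thus, in suitable Klein models centered at $x_s$, there are $d+2$ points of $\Lambda$ converging to the vertices of a regular $(d+1)$-simplex centered at $0$.

Since $d+1\ge\dim Z$, we find affine maps $\Phi_s$ as in Theorem \ref{thm:bar}, with a common constant $A$, such that $\Phi_s(Z)\subset\cH$ and $\Phi_s(0)\to0$. It follows that $x_s\in\inte C_t$ for large $s$. Now $x$ is a convex combination of finitely many points $\xi\in\Lambda$. It therefore lies in the convex hull of the corresponding points $x_s$, and $x\in\inte C_t$.

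\smallskip
\emph{Step 3: Continuity in time.} Both parts of Lemma \ref{lem:move} pass to the limit, with a smaller $\tau$. Let $t_i\to t$ and $C_{t_i}\to C^*$. If $t_i\downarrow t$, they give $\inte C_t\subset C^*\subset C_t$. If $t_i\uparrow t$, they give $\inte C^*\subset C_t\subset C^*$. Since $C_t$ has interior points, $C^*=C_t$ in both cases.

\smallskip
\emph{Step 4: Regularity.} Let $x_0\notin\cH$, and choose a cutting function with $\psi(x_0)>0$. By (a), (c) and Theorem \ref{thm:low} with $B=0$, the principal curvatures of $\bd C^j_t$ have a positive lower bound near $x_0$, uniformly for large $j$ and $t\in J'$. Theorem \ref{thm:speed}, with the ball about $o$ from Step 2, bounds $K$ from above in a smaller neighborhood. So all principal curvatures are bounded there. Proposition \ref{prop:high} gives smooth convergence, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n} \emph{(i)--(iv)} and Theorem \ref{thm:3} \emph{(i)}]
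When $n=2$, the condition $\dim\cH>1$ says that $\Lambda$ has at least three points. So it suffices to consider Theorem \ref{thm:n}.

\smallskip
\emph{Step 1: The approximating flows.} Fix $o\in\cH$, and let
\[
P_j=\cH\cap B_j(o),\qquad Q_j=\cH\cap\bd B_j(o).
\]
Every point of $\cH$ is interior to a segment in $\cH$. Hence the extreme points of $P_j$ lie in $Q_j$, and $P_j$ is the convex hull of $Q_j$. Let $G_j$ be an exhaustion of $\inte C_0$ by compact sets, and let $A_j$ be the convex hull of $P_j\cup G_j$. Our assumption on $C_0$ gives $A_j\to C_0$.

For $0<\e<1$ choose a smooth function $\gamma_{j,\e}\le0$, supported in $N_{2\e}(Q_j)$, such that
\begin{equation}\label{pin}
e^{\gamma_{j,\e}}\coth^{n\alpha}\e<c\quad\text{on }N_\e(Q_j).
\end{equation}
By Euclidean approximation in the Klein model, choose a smooth convex body $C_0^{j,\e}$ with positive principal curvatures such that
\[
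N_{2\e}(A_j)\subset C^{j,\e}_0\subset N_{3\e}(A_j).
\]
Equation \eqref{gflow} with $\gamma=\gamma_{j,\e}$ is strictly parabolic on such bodies. Let $C^{j,\e}_t$, $0\le t<T^*$, be its maximal solution.

\smallskip
\emph{Step 2: The approximations exist for all time.} For $q\in Q_j$, the boundary of $C_t^{j,\e}$ never reaches $B_\e(q)$. Indeed, at a first contact we would have $K\le\coth^n\e$, and so $V>0$ by \eqref{pin}. Together with Lemma \ref{lem:move} this gives
\begin{equation}\label{sandwich}
P_j\subset\inte C^{j,\e}_t,\qquad C^{j,\e}_t\subset N_{ct+3\e}(A_j).
\end{equation}
Suppose that $T^*<\infty$. Theorem \ref{thm:low} with $\psi=X_0\ge1$ bounds $\lambda_{\min}$ from below on the whole hypersurface for $t$ near $T^*$. Theorem \ref{thm:speed}, with the ball $B_\e(q)$ and with $\eta=1$ on a large ball, bounds $K$ from above. By Proposition \ref{prop:high} the solution extends past $T^*$. Hence $T^*=\infty$.

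\smallskip
\emph{Step 3: Passing to the limit.} For each $j$, let $\e\to0$ along a sequence such that $C^{j,\e}_t$ has a limit $\widehat C^j_t$ for all rational $t$. Then pass to a subsequence in $j$ such that $\widehat C^j_t$ has a limit $C_t$ for all rational $t$. Choose $\e_j\to0$ so that $C^{j,\e_j}_t\to C_t$ for these $t$.

By \eqref{sandwich}, and because $N_r(C_0)$ has ideal boundary $\Lambda$, the solutions $C^{j,\e_j}_t$ satisfy the hypotheses of Proposition \ref{prop:comp} on $(0,\infty)$. This extends $C_t$ to all $t>0$ and proves (i)--(iii).

Moreover $\cH\subset C_t\subset N_{ct}(C_0)$. By Lemma \ref{lem:move}(b), each interior point of $C_0$ lies in $C_t$ for small $t$. Hence $C_t\to C_0$ as $t\downarrow0$.

\smallskip
\emph{Step 4: Minimality.} Let $C'_t$ be as in (iv). Since $\bd C'_t$ contains no segment, $\cH\subset\inte C'_t$ for $t>0$. Fix $j$ and a rational time $T$ in the interior of the interval of existence of $C'_t$. For small $s>0$ we have $A_j\subset\inte C'_s$. Given such an $s$, for small $\e$ we have
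\[
C_0^{j,\e}\subset\inte C'_s,\qquad N_{2\e}(Q_j)\subset\inte C'_{t+s}\quad(0\le t\le T).
\]
Near a first point of contact, $\bd C^{j,\e}_t$ and $\bd C'_{t+s}$ would therefore both move by \eqref{flow}, contrary to the strong maximum principle. Thus $C^{j,\e}_T\subset C'_{T+s}$. Letting $\e\to0$, then $s\to0$, and then $j\to\infty$, we obtain $C_T\subset C'_T$. By continuity this holds at all times.
\end{proof}

\section{Convergence and sharpness}\label{sec:conv}

Convergence in $\mathbb H^3$ rests on a Liouville theorem. It is a parabolic version of the comparison with parallel surfaces used in the stationary theory \cite{L91,L00}.

\begin{proposition}\label{prop:liou}
Let $n=2$ and $\sigma<1$. Let $C_t$ and $C'_t$, $t\in\R$, be smooth solutions spanning $\Lambda$ which are contained in $N_r(\cH)$ for some $r$. Then $C_t=C'_s$ for all $t$ and $s$.
\end{proposition}

\begin{proof}
By symmetry it suffices to show that
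\[
d_0=\sup\{\dist(x,C'_s):x\in C_t,\ t,s\in\R\}
\]
is zero. Since $\cH\subset C'_s$, we have $d_0\le r$. Suppose that $d_0>0$. The function
\[
\dist(x,C'_s)-\e\big(\zeta(x)+\sqrt{1+t^2}+\sqrt{1+s^2}\big),\qquad x\in C_t,
\]
attains its maximum at some $(x,t,s)$. For small $\e$ we have $d=\dist(x,C'_s)\ge d_0/2$.

Near $x$, the function $u=\dist(\cdot,C'_s)$ is smooth, with $|Du|=1$ and $0\le D^2u\le\coth u$. So Lemma \ref{lem:touch} applies, with constants independent of $\e$. Let $y\in\bd C'_s$ be the point nearest to $x$, and let primes denote values at $y$. Differentiating in $t$ and in $s$ separately gives $|V(x)|\le2\e$ and $|V'|\le\e$. Hence both $K(x)$ and $K'$ tend to $\sigma$ as $\e\to0$.

With $\tau=\tanh d$, the level set of $u$ through $x$ has principal curvatures $(\lambda_i'+\tau)/(1+\tau\lambda_i')$. For small $\e$ we have $K'<1$, and so
\[
1-K_u=\frac{(1-K')(1-\tau^2)}{1+\tau H'+\tau^2K'}\le(1-K')(1-\tau^2).
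\]
Since $K(x)\ge K_u-C\e$, letting $\e\to0$ gives
\[
1-\sigma\le(1-\sigma)\big(1-\tanh^2(d_0/2)\big),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3} \emph{(ii)} and Theorem \ref{thm:n} \emph{(v)}]
Let $C_t$ be a smooth solution spanning $\Lambda$ on $(0,\infty)$, and let $t_j\to\infty$. We have $\cH\subset\inte C_t$, and Lemma \ref{lem:cap} applies from any positive time. Hence the solutions $C_{t_j+t}$ satisfy the hypotheses of Proposition \ref{prop:comp} with $J=\R$. A subsequence converges locally smoothly to a smooth solution spanning $\Lambda$, defined for all $t\in\R$. By Lemma \ref{lem:cap}(a),(c), it lies in $N_{r_*}(\cH)$.

If $n=2$, Proposition \ref{prop:liou} shows that this limit is stationary, and that it depends neither on the subsequence nor on the solution $C_t$. This proves convergence. Taking $C_t$ itself stationary, we also obtain uniqueness of the stationary solution.

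In the case (v), we apply (iv) with $C'_t=C_{t+s}$ and find that $C_t$ increases. So the limit is again independent of $t$ and of the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Let $k=\dim\cH$, and let $u$ be the distance to the totally geodesic subspace spanned by $\cH$. Its level sets have Gauss curvature $\coth^{n-2k}u\ge1$. Suppose that a smooth solution exists up to a time $T>r/(1-c)$, and choose $\theta<1-c$ with $\theta T>r$. By Lemma \ref{lem:cap}(b),
\[
M=\sup\{u(x)+\theta t:x\in C_t,\ 0\le t\le T\}
\]
is finite. Since $C_T$ has interior points, $M>\theta T$.

For small $\e$, a maximum point of $u+\theta t-\e\zeta$ thus has $t>0$ and $u\ge(M-\theta T)/2$. At this point Lemma \ref{lem:touch} gives $K\ge1-C\e$, and the time derivative gives
\[
(c-K^\alpha)\,|D(u-\e\zeta)|+\theta\ge0 .
\]
Letting $\e\to0$, we get $\theta\ge1-c$, a contradiction.

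\smallskip
(ii) The set $C_0$ is a union of complete geodesics, so $C_0=\cH$. Put $m=n-k$ and $y=(w,s)$. The map
\[
\Pi(x,y)=y/\sqrt{1-|x|^2}
\]
is invariant under the isometries of $\mathbb H^k=\{y=0\}$, and it is a Riemannian submersion onto the slice $\{x=0\}$.

Fix $\beta\in(1,2m/n)$, which is possible because $k<n/2$. Following the singular solutions of Pogorelov and Caffarelli \cite{Caf93}, we set
\[
q=|w|^2+\delta^2,\qquad f_\delta(w,s)=q^{\beta/2}-s,\qquad u=f_\delta\circ\Pi .
\]
We work in the region $R=\{|\Pi|\le r_0\}$, with $0<\delta\le r_0\le\frac12$. By invariance, $|Du|^{-1}$ and $|D^2u|$ are bounded on $R$ for fixed $\delta$.

Consider a level set $\{f_\delta=\tau\}$ with $\tau\ge2\delta^\beta$. For $|y|\le r_0$, its Euclidean support function and Gauss curvature satisfy
\[
p=\frac{\tau+(\beta-1)q^{\beta/2}-\beta\delta^2q^{\beta/2-1}}{|Df_\delta|}\ge c_0\,q^{\beta/2},\qquad K_{\bd E}\ge c_0\,q^{(\beta-2)m/2},
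\]
where $E=\{f_\delta\le\tau\}$ and $c_0>0$ denotes constants depending only on $n,k,\beta$. We apply \eqref{KE} with $\varrho=\sqrt{1-|x|^2}$ at $x=0$, and then \eqref{klein}. By invariance, the level set $\{u=\tau\}$ is convex in $R$ and
\[
K_u\ge c_0\,q^{(\beta n-2m)/2}.
\]
The exponent is negative and $q\le2r_0^2$. We fix $r_0$ so small that $K_u\ge\sigma+1$.

Suppose that a smooth solution exists on $(0,T]$. The function $f_0=|w|^\beta-s$ is negative on the compact set $\{s\ge|w|,\ |y|=r_0\}$, and $f_0\le f_\delta\le f_0+\delta^\beta$. Also $C_t\subset N_{ct}(C_0)$ by Lemma \ref{lem:cap}(b). After decreasing $T$, we therefore have, for all small $\delta$,
\[
u<0\ \text{ on }C_t\cap\bd R\quad(0\le t\le T),\qquad u\le\delta^\beta\ \text{ on }C_0\cap R .
\]
On the other hand, the origin is an interior point of $C_T$. So $f_0\circ\Pi$ is positive at some point of $C_T\cap R$. We fix $\delta$ so small that $u>2\delta^\beta$ at that point.

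For small $\e$, the maximum of $u-\e\zeta$ over the sets $C_t\cap R$, $0\le t\le T$, is then attained in the interior of $R$, with $t>0$ and $u\ge2\delta^\beta$. There $V\ge0$, that is, $K\le\sigma$. But Lemma \ref{lem:touch} gives $K\ge\sigma+1-C\e$, which is impossible for small $\e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALZ} P. Allmann, L. Lin and J. Zhu, \emph{Modified mean curvature flow of entire locally Lipschitz radial graphs in hyperbolic space}, Math. Nachr. 293 (2020).

\bibitem{AC} B. Andrews and X. Chen, \emph{Curvature flow in hyperbolic spaces}, J. Reine Angew. Math. 729 (2017).

\bibitem{Caf90} L. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990).

\bibitem{Caf93} L. Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation}, Comm. Partial Differential Equations 18 (1993).

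\bibitem{CDKL} K. Choi, P. Daskalopoulos, L. Kim and K.-A. Lee, \emph{The evolution of complete non-compact graphs by powers of Gauss curvature}, J. Reine Angew. Math. 757 (2019); arXiv:1603.04286.

\bibitem{Chow} B. Chow, \emph{Deforming convex hypersurfaces by the $n$th root of the Gaussian curvature}, J. Differential Geom. 22 (1985).

\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991).

\bibitem{GSS} B. Guan, J. Spruck and M. Szapiel, \emph{Hypersurfaces of constant curvature in hyperbolic space I}, J. Geom. Anal. 19 (2009).

\bibitem{Ham} R. Hamilton, \emph{Worn stones with flat sides}, in: A tribute to Ilya Bakelman, Discourses Math. Appl. 3 (1994).

\bibitem{KS} N. Krylov and M. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16 (1981).

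\bibitem{L91} F. Labourie, \emph{Probl\`eme de Minkowski et surfaces \`a courbure constante dans les vari\'et\'es hyperboliques}, Bull. Soc. Math. France 119 (1991).

\bibitem{L00} F. Labourie, \emph{Un lemme de Morse pour les surfaces convexes}, Invent. Math. 141 (2000).

\bibitem{LX} L. Lin and L. Xiao, \emph{Modified mean curvature flow of star-shaped hypersurfaces in hyperbolic space}, Comm. Anal. Geom. 20 (2012).

\bibitem{PW} S. Pan and Y. Wei, \emph{Anisotropic Gauss curvature flow of complete non-compact graphs}, arXiv:2404.10298.

\bibitem{RS} H. Rosenberg and J. Spruck, \emph{On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space}, J. Differential Geom. 40 (1994).

\bibitem{TW} G. Tian and X.-J. Wang, \emph{A priori estimates for fully nonlinear parabolic equations}, Int. Math. Res. Not. (2013).

\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985).

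\bibitem{WYZ} Y. Wei, B. Yang and T. Zhou, \emph{Volume preserving Gauss curvature flow of convex hypersurfaces in the hyperbolic space}, arXiv:2210.06035.

\bibitem{Xiao} L. Xiao, \emph{Curvature flow of complete convex hypersurfaces in hyperbolic space}, arXiv:1106.4541.

\end{thebibliography}

\end{document}
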